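# A short proof of the extinction dichotomy for fast diffusion on bounded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, McCann and Seis proved that subcritical fast diffusion on a smooth bounded domain approaches its extinction profile either exponentially fast, at the rate of the spectral gap, or no faster than $1/t$. They also obtained an eigenfunction expansion up to twice the decay rate, and excluded slow convergence at "ordinary" profiles. We give a short proof of all these statements, with the same dependence of the constants. It uses no estimate on time derivatives and no boundary regularity theory. The only functional inequality needed is the unweighted Sobolev inequality.

## 1. Introduction

### 1.1 The theorems

Let $\Omega\subset\mathbb R^n$ be a bounded domain, and let $p>1$ satisfy $(n-2)p<n+2$. After rescaling about the extinction time, the Dirichlet problem for the fast diffusion equation with exponent $m=1/p$ becomes

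$$
\partial_t\Big(\frac{v^p}{p}\Big)=\Delta v+v^p\ \text{ in }\Omega\times(0,\infty),\qquad v=0\ \text{ on }\partial\Omega. \tag{1}
$$

Solutions are understood in the usual weak sense: $v\ge0$ belongs to $L^2(0,T;H^1_0(\Omega))\cap C([0,T];L^1_{\rm loc}(\Omega))$ for every $T$, and the equation holds in distributions.

Fix a positive solution $V\in C^2(\Omega)\cap H^1_0(\Omega)$ of $-\Delta V=V^p$. The *relative error* is $h=v/V-1$. Let $\nu$ be the finite measure $V^{p+1}dx$, and let $\|\cdot\|_r$ be the norm of $L^r(\nu)$. Write $H=L^2(\nu)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The linearized operator is

$$
Lf=-V^{-p}\Delta(Vf)-pf,\qquad Vf\in H^1_0(\Omega).
$$

As recalled in Section 2, $H$ has an orthonormal basis of eigenfunctions $\varphi_i$ of $L$, with eigenvalues

$$
\lambda_{-I}\le\dots\le\lambda_{-1}<0=\lambda_0=\dots=\lambda_{K-1}<\lambda_K\le\lambda_{K+1}\le\dots\to\infty .
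$$

Here $K=\dim\ker L$ may be zero. In all cases $\lambda_K$ is the least positive eigenvalue.

**Theorem 1.** *There are $\varepsilon\in(0,1)$ and $C>0$, depending only on $\Omega,p,V$, such that every solution with $\|h(t)\|_\infty\le\varepsilon$ for all $t\ge0$ satisfies exactly one of*

$$
C\|h(t)\|_\infty\ge\|h(t)\|\ge (Ct)^{-1}\quad\text{for all sufficiently large }t, \tag{S}
$$

$$
C^{-1}\|h(t)\|\le\|h(t)\|_\infty\le Ce^{-\lambda_Kt}\|h(0)\|\quad\text{for all }t\ge1. \tag{F}
$$

*Suppose moreover that $\|h(t)\|_\infty\le C_*e^{-\lambda t}\|h(0)\|$ for all $t\ge1$, for some $\lambda\ge\lambda_K$ and some $C_*$. Let $J\ge0$ satisfy $\lambda_J<2\lambda$, and put $\mu=\lambda_{J+1}$. Then there are real numbers $C_i$, with $C_i=0$ whenever $\lambda_i<\lambda$, such that for all $t\ge1$*

$$
\Big\|h(t)-\sum_{i=0}^JC_ie^{-\lambda_it}\varphi_i\Big\|\le\widetilde C\,\|h(0)\|\times
\begin{cases}e^{-2\lambda t},&\mu>2\lambda,\\ te^{-2\lambda t},&\mu=2\lambda,\\ e^{-\mu t},&\mu<2\lambda.\end{cases} \tag{E}
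$$

*The constant $\widetilde C$ depends only on $\Omega,p,V,\lambda,C_*$.*

A *stationary error* is a function $\bar h$ with $|\bar h|\le1$ such that $V(1+\bar h)$ is a time-independent solution of (1). We call $V$ *ordinary* if there is a $C^1$ map $\Phi$ from a neighbourhood of $0$ in $\ker L$ into $H$ whose values are stationary errors, with $\Phi(0)=0$ and $d\Phi_0=\mathrm{id}$. This holds trivially if $K=0$. It also holds for every ordinary limit in the sense of [CMS, Definition 3.3].

**Theorem 2.** *In Theorem 1, if $V$ is ordinary and $\|h(t)\|_\infty\to0$, then* (F) *holds.*

### 1.2 Previous work

On smooth domains, convergence of rescaled solutions to a profile $V$ is due to Berryman–Holland [BH] and Feireisl–Simondon [FS]. Bonforte–Grillo–Vázquez [BGV] showed that $\|h(t)\|_\infty\to0$. On such domains the smallness hypothesis therefore holds after a translation in time.

For $K=0$, the rate $\lambda_K$ was proved by Bonforte–Figalli [BF]. Akagi [A] gave a proof by energy methods, which Akagi–Maekawa [AM] extended, in the energy norm, to all bounded domains. Jin–Xiong [JX2] proved an algebraic upper bound for every $K$.

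Theorems 1 and 2, for smooth $\Omega$, are due to Choi, McCann and Seis [CMS, Theorems 3.1 and 3.4]. Choi–Seis [CS] later constructed invariant manifolds, using the regularity estimates of [CMS]. Akagi–Ikoma–Maekawa [AIM] recently obtained the rate $\lambda_K$ under a Morse–Bott condition, by means of a quantitative gradient inequality.

To my knowledge, [CMS] contains the only previous proof of Theorem 1. That proof writes $\partial_th+Lh=N(h)$, where $N(h)$ contains a term of size $|h|\,|\partial_th|$, and it bounds $\partial_th$ in $L^\infty$. This bound takes up Section 5 of [CMS]. It uses the boundary regularity theorem of Jin–Xiong [JX1], boundary flattening, weighted maximal regularity, interpolation inequalities, and an induction over time and tangential derivatives. Two refinements of the Merle–Zaag lemma [MZ] then control the dynamics. The proof of Theorem 2 also needs the stability of the spectral gap, and of ordinariness, under changes of $V$.

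### 1.3 What is new

The contribution of this paper is the proof. It rests on three observations.

1. In the variable $g=((1+h)^p-1)/p$, the nonlinearity contains no time derivative. One energy estimate then compares the flow with $e^{-tL}$, with relative error $O(\|h\|_\infty)$ over a unit time.
2. The only smoothing needed is therefore from $L^2(\nu)$ to $L^\infty$, for $g$ itself. Since $\|f\|_{p+1}=\|Vf\|_{L^{p+1}(dx)}$, the ordinary Sobolev inequality gives this in a few lines.
3. The same energy estimate applies to the difference from any nearby stationary solution, with the same operator $L$. Thus Theorem 2 needs no spectral perturbation theory.

As by-products, no regularity of $\partial\Omega$ is required, and Theorem 1 does not assume that $h(t)\to0$. On rough domains the smallness of $h$ remains a hypothesis. We neither use nor reprove the higher regularity estimates of [CMS].

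The individual techniques are classical. Lemma 3 combines Moser iteration [M] with a ground state transform, as in the theory of intrinsic ultracontractivity [DS]. A conformal version of its Sobolev inequality appears in [JX2, §2]. The comparison of the time-one map with $e^{-L}$ appears in [CS] for a truncated equation; there, removing the truncation requires a gradient estimate from [CMS]. Lemma 5 is the standard invariant cone argument, which also underlies [MZ]. Changing the reference solution to remove neutral modes goes back to Allard–Almgren [AA] and is also the strategy of [CMS].

## 2. The setting

Constants $c,C>0$ depend only on $\Omega,p,V$ unless stated otherwise.

**The energy space.** Let $X=\{f:Vf\in H^1_0(\Omega)\}$, with inner product $(f,\phi)_X=\int\nabla(Vf)\cdot\nabla(V\phi)\,dx$. Multiplication by $V$ is a bijection of $C^1_c(\Omega)$, so $C^1_c(\Omega)$ is dense in $X$. For $f\in C_c^1(\Omega)$, integrate the identity

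$$
|\nabla(Vf)|^2=V^2|\nabla f|^2+\nabla V\cdot\nabla(Vf^2)
$$

and use $-\Delta V=V^p$. By density, the result holds for all $f\in X$:

$$
\|f\|_X^2=\int|\nabla f|^2V^2\,dx+\|f\|^2. \tag{2}
$$

The Sobolev inequality on $H_0^1(\Omega)$ reads

$$
\|f\|_{p+1}=\|Vf\|_{L^{p+1}(dx)}\le C\|f\|_X. \tag{3}
$$

By the Rellich–Kondrachov theorem, the dense embedding $X\subset H$ is compact. Regard $X\subset H\subset X^*$, and define $B:X\to X^*$ by $\langle Bf,\phi\rangle=(f,\phi)_X$. As an operator in $H$, $B$ is positive and self-adjoint with compact inverse, and $L=B-p$. This gives the eigenbasis of Section 1. Since $B1=1$, the operator $L$ has the negative eigenvalue $1-p$.

**Chain rules.** We use two standard facts.

First, if $f\in X$, $|f|\le M$, and $F\in C^1([-M,M])$ with $F(0)=0$, then $F(f)\in X$ and $\nabla F(f)=F'(f)\nabla f$. Indeed, extend $F$ to $\mathbb R$ with bounded continuous derivative, and take $f_j\in C^1_c(\Omega)$ converging to $f$ in $X$. Then $F(f_j)\to F(f)$ in $H$, and $F(f_j)$ is bounded in $X$ by (2). By polarization, $X\cap L^\infty$ is closed under products.

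Second, if $w\in L^2(0,T;X)$ and $\partial_tw\in L^2(0,T;X^*)$, then $\|w\|_r^r$ is absolutely continuous and

$$
\frac{d}{dt}\|w\|_r^r=r\langle\partial_tw,|w|^{r-2}w\rangle .
$$

This holds for $r=2$ [T, Ch. III, Lemma 1.2], and for all $r\in[2,\infty)$ if $w$ is bounded. To see the latter, mollify $w$ in time. The corresponding test functions are bounded in $L^2(X)$ by (2), so they converge weakly, while the time derivatives converge strongly in $L^2(X^*)$.

**The equation.** From now on $|h|\le1$. Put

$$
g=G(h),\qquad G(s)=\frac{(1+s)^p-1}{p}.
$$

On $[-1,1]$ we have $0\le G'\le2^{p-1}$ and $|s|/p\le|G(s)|\le2^{p-1}|s|$. Hence $\|g\|_r$ and $\|h\|_r$ are comparable for all $r\le\infty$, which we use without comment. Also, $g$ and $h$ belong to $L^2(0,T;X)$. Being bounded, they are continuous in time with values in $L^r(\nu)$ for $r<\infty$.

We have $v-V=Vh$ and $v^p-V^p=pV^pg$. Subtract the equation for $V$ from (1) and test with $V\phi$, where $\phi\in C^1_c(\Omega)$. This gives

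$$
\partial_tg+Bh=pg\qquad\text{in }L^2(0,T;X^*). \tag{4}
$$

In particular, a stationary error $\bar h$ satisfies $B\bar h=p\bar g$, where $\bar g=G(\bar h)$.

*Remark on function classes.* Our conventions lose nothing relative to [CMS]. On a smooth domain, let $v\le2V$ solve (1) classically in the interior. Testing with the compactly supported function $(v-\sigma)_+$ and letting $\sigma\downarrow0$ gives $v\in L^2(0,T;H^1_0)$. Likewise, the stationary errors of [CMS] satisfy $|\bar h|\le1$ and $V\nabla\bar h\in L^2(dx)$. Then $V\bar h\in H^1$ and $|V\bar h|\le V$, so $\bar h\in X$.

## 3. Three lemmas

**Lemma 3 (smoothing).** *If $|h|\le1$, then for all $t,s\ge0$,*

$$
\|g(t+s)\|\le e^{ps}\|g(t)\|,\qquad \|g(t+1)\|_\infty\le C\|g(t)\|.
$$

*Proof.* Let $r\ge2$, $\kappa=(p+1)/2>1$ and $\phi=|g|^{r/2-1}g$. Since $0\le G'\le2^{p-1}$, we have $\nabla h\cdot\nabla g\ge2^{1-p}|\nabla g|^2$ and $hg\ge2^{1-p}g^2$. So (2) and (3) give

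$$
r\,(h,|g|^{r-2}g)_X\ \ge\ 2^{1-p}\Big(\frac{4(r-1)}{r}\int|\nabla\phi|^2V^2dx+r\|\phi\|^2\Big)\ \ge\ 2^{2-p}\|\phi\|_X^2\ \ge\ c\|g\|_{\kappa r}^r,
$$

with $c$ independent of $r$. Put $N_r(t)=e^{-pt}\|g(t)\|_r$. Testing (4) with $r|g|^{r-2}g$ yields

$$
\frac{d}{dt}N_r^r\le-cN_{\kappa r}^r .
$$

Thus every $N_r$ is nonincreasing, and $r=2$ gives the first claim. Integrating over $[t,t+\tau]$ and using the monotonicity of $N_{\kappa r}$, we get

$$
N_{\kappa r}(t+\tau)\le(c\tau)^{-1/r}N_r(t).
$$

Apply this successively with $r_j=2\kappa^j$ and $\tau_j=2^{-j-1}$, for $j\ge0$. Since $\sum\tau_j=1$,

$$
N_{r_k}(t+1)\le N_2(t)\prod_{j<k}\big(2^{j+1}/c\big)^{1/r_j}.
$$

The product converges because $\sum(j+1)\kappa^{-j}<\infty$. Let $k\to\infty$. ∎

The next lemma is needed only with $\bar h=0$ for Theorem 1.

**Lemma 4 (comparison with the linear flow).** *There is $\delta_0=\delta_0(\Omega,p,V)\in(0,\frac12]$ with the following property. Let $\bar h$ be a stationary error, and suppose $|h|,|\bar h|\le\delta\le\delta_0$ on $\Omega\times[t,t+1]$. Then $f=g-\bar g$ satisfies*

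$$
\|f(t+s)-e^{-sL}f(t)\|\le C\delta\|f(t)\|\qquad(0\le s\le1).
$$

*Proof.* We may take $t=0$. Put $u=h-\bar h$. By (4),

$$
\partial_tf+Lf=B(f-u). \tag{5}
$$

*Step 1: the right side is small.* We have $f-u=Q(h)-Q(\bar h)$, where $Q(s)=G(s)-s$. For $|s|\le\frac12$, $|Q'(s)|\le C|s|$ and $|Q''(s)|\le C$. Hence $|f-u|\le C\delta|u|$ and

$$
|\nabla(f-u)|=\big|Q'(h)\nabla u+(Q'(h)-Q'(\bar h))\nabla\bar h\big|\le C\delta|\nabla u|+C|u||\nabla\bar h| .
$$

The last term is absent if $\bar h=0$. In general, let $A=(\int u^2|\nabla\bar h|^2V^2dx)^{1/2}$, which is finite because $u$ is bounded. Test $B\bar h=p\bar g$ with $u^2\bar h\in X$. By (2),

$$
A^2=-2\int u\bar h\,\nabla u\cdot\nabla\bar h\;V^2dx+\int(p\bar g-\bar h)\bar h\,u^2\,d\nu\le2\delta A\|u\|_X+C\delta^2\|u\|_X^2 .
$$

So $A\le C\delta\|u\|_X$, and (2) gives $\|f-u\|_X\le C_0\delta\|u\|_X$. Choose $\delta_0\le1/(4C_0)$ and use $\|u\|_X\le\|f\|_X+\|f-u\|_X$. Then, at almost every time in $[0,1]$,

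$$
\|f-u\|_X\le\eta\|f\|_X,\qquad \eta:=2C_0\delta\le\tfrac12. \tag{6}
$$

*Step 2: the energy estimate.* Let $\ell(s)=e^{-sL}f(0)$. Expansion in eigenfunctions gives

$$
\int_0^\infty e^{-2ps}\|\ell(s)\|_X^2\,ds=\int_0^\infty\|e^{-sB}f(0)\|_X^2\,ds=\tfrac12\|f(0)\|^2. \tag{7}
$$

By (5), $w=f-\ell$ solves $\partial_sw+Lw=B(f-u)$ with $w(0)=0$. Test with $w$ and use (6):

$$
\frac12\frac{d}{ds}\|w\|^2+\|w\|_X^2-p\|w\|^2\le\eta\big(\|w\|_X+\|\ell\|_X\big)\|w\|_X\le\|w\|_X^2+\frac{\eta^2}{2}\|\ell\|_X^2 .
$$

Thus $\frac{d}{ds}\big(e^{-2ps}\|w\|^2\big)\le\eta^2e^{-2ps}\|\ell\|_X^2$. By (7), $\|w(s)\|\le e^{p}\eta\|f(0)\|$ for $0\le s\le1$. ∎

Let $P$ be the orthogonal projection onto the span of the $\varphi_i$ with $\lambda_i\le0$, and put $\theta=e^{-\lambda_K}<1$.

**Lemma 5 (invariant cone).** *Let $(x_k)_{k\ge0}$ be a sequence in $H$, and put $y_k=\|Px_k\|$ and $z_k=\|x_k-Px_k\|$. Suppose that*

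$$
\|x_{k+1}-e^{-L}x_k\|\le\eta_k\max(y_k,z_k),\qquad0\le\eta_k\le\frac{1-\theta}{3}.
$$

*Then one of the following holds.*

*(a) For all $k\ge0$, we have $y_k\le z_k$ and $z_{k+1}\le(\theta+\eta_k)z_k$.*

*(b) For all large $k$, we have $y_k>z_k$ and $y_{k+1}\ge\|e^{-L}Px_k\|-\eta_ky_k\ge(1-\eta_k)y_k$.*

*Proof.* We have $\|e^{-L}Px_k\|\ge y_k$. Projecting the hypothesis gives

$$
y_{k+1}\ge\|e^{-L}Px_k\|-\eta_k\max(y_k,z_k),\qquad z_{k+1}\le\theta z_k+\eta_k\max(y_k,z_k).
$$

If $y_k\le z_k$ for every $k$, we get (a). If $y_k>z_k$ for some $k$, then

$$
y_{k+1}\ge(1-\eta_k)y_k>(\theta+\eta_k)y_k\ge z_{k+1},
$$

and (b) follows by induction. ∎

## 4. Proof of Theorem 1

Let $\varepsilon\le\delta_0$, and put $\delta(t)=\sup_{t\le s\le t+1}\|h(s)\|_\infty\le\varepsilon$. Lemma 3, and Lemma 4 with $\bar h=0$, give

$$
\delta(t)\le C\|g(t-1)\|\qquad(t\ge1), \tag{8}
$$

$$
\|g(t+s)-e^{-sL}g(t)\|\le C\delta(t)\|g(t)\|\qquad(t\ge0,\ 0\le s\le1). \tag{9}
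$$

By (9), we can fix $\varepsilon=\varepsilon(\Omega,p,V)$ so small that Lemma 5 applies to $x_k=g(k)$ with $\eta_k=C\delta(k)$.

The first inequalities in (S) and (F) hold because $\nu$ is finite. Clearly (S) and (F) exclude each other. We show that case (a) gives (F) and case (b) gives (S).

**Case (a).** Here $\|g(k)\|\le\sqrt2\,z_k$ and $z_k\le\rho^kz_0$, where $\rho=(1+2\theta)/3<1$. Since $z_0\le C$, (8) gives $\eta_k\le C\rho^k$ for $k\ge1$. Hence $\sum_{k\ge0}\eta_k\le C$, and

$$
z_k\le z_0\,\theta^k\prod_{j<k}(1+\eta_j/\theta)\le Ce^{-\lambda_Kk}\|h(0)\|.
$$

For $t\ge1$ and $k=\lfloor t\rfloor$, (8) now gives

$$
\|h(t)\|_\infty\le\delta(k)\le Cz_{k-1}\le Ce^{-\lambda_Kt}\|h(0)\|.
$$

This is (F).

**Case (b).** For large $k$ we have $y_k>0$, $\|g(k-1)\|\le\sqrt2\,y_{k-1}$ and $y_{k-1}\le\frac32y_k$. So (8) gives $\eta_k\le Cy_k$, and

$$
\frac1{y_{k+1}}\le\frac1{(1-\eta_k)y_k}\le\frac{1+2\eta_k}{y_k}\le\frac1{y_k}+C.
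$$

Therefore $1/y_k\le2Ck$ for all sufficiently large $k$. For large $t$ and $k=\lceil t\rceil$, Lemma 3 gives

$$
\|g(t)\|\ge e^{-p}\|g(k)\|\ge e^{-p}y_k\ge c/t.
$$

This is (S).

**The expansion.** Constants may now also depend on $\lambda$ and $C_*$. Only finitely many indices have $\lambda_i<2\lambda$, so the constants can be taken independent of $i$ and $J$.

Put $a=\|h(0)\|\le C$. For all $t\ge0$ we have $\|g(t)\|\le Cae^{-\lambda t}$ and $\delta(t)\le Ce^{-\lambda t}$. For $t\ge1$ this follows from the hypothesis, and for $t\le1$ from Lemma 3 and $\delta(t)\le1$. By (9) and the pointwise bound $|g-h|\le Ch^2$,

$$
\|g(t+s)-e^{-sL}g(t)\|+\|g(t)-h(t)\|\le Cae^{-2\lambda t}\qquad(t\ge0,\ 0\le s\le1). \tag{10}
$$

For $-I\le i\le J$, put $c_i(t)=e^{\lambda_it}\langle g(t),\varphi_i\rangle$. By (10),

$$
|c_i(t+s)-c_i(t)|\le Cae^{-(2\lambda-\lambda_i)t}\qquad(0\le s\le1).
$$

Since $\lambda_i<2\lambda$, summing a geometric series shows that $c_i(t)$ has a limit $C_i$ as $t\to\infty$, and that

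$$
|\langle g(t),\varphi_i\rangle-C_ie^{-\lambda_it}|\le Cae^{-2\lambda t}. \tag{11}
$$

Also $|c_i(t)|\le Cae^{(\lambda_i-\lambda)t}$. So $C_i=0$ whenever $\lambda_i<\lambda$, and in particular for $i<0$.

Let $Z(t)$ be the norm of the projection of $g(t)$ onto the closed span of $\{\varphi_i:i>J\}$. Then $Z\le Ca$ on $[0,1]$, and (10) gives $Z(t+1)\le e^{-\mu}Z(t)+Cae^{-2\lambda t}$. Iterating $N=\lfloor t\rfloor$ times, starting from $t-N$, we get

$$
Z(t)\le Ca\sum_{j=0}^Ne^{-\mu(N-j)}e^{-2\lambda j}.
$$

For $t\ge1$, the sum is at most $Ce^{-2\lambda t}$, $Cte^{-2\lambda t}$ or $Ce^{-\mu t}$, according as $\mu>2\lambda$, $\mu=2\lambda$ or $\mu<2\lambda$. Together with (11) and the bound on $g-h$ in (10), this proves (E). ∎

## 5. Proof of Theorem 2

Constants may now also depend on $\Phi$. Let $\Pi$ be the orthogonal projection onto $\ker L$. A stationary error satisfies $L\bar h=p(\bar g-\bar h)$, and therefore $\Pi\bar g=\Pi\bar h$.

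The map $\Pi\Phi$ has derivative $\mathrm{id}$ at $0$. By the inverse function theorem in the finite-dimensional space $\ker L$, it has a local $C^1$ inverse. For small $\xi\in\ker L$, define

$$
\bar h_\xi=\Phi\big((\Pi\Phi)^{-1}(\xi)\big),\qquad\Psi(\xi)=G(\bar h_\xi).
$$

Near $0$, the map $\Psi$ is Lipschitz into $H$, with $\Psi(0)=0$ and $\Pi\Psi(\xi)=\xi$. Lemma 3, applied to the time-independent solution $\bar h_\xi$, gives $\|\bar h_\xi\|_\infty\le C\|\xi\|$.

For large $k$, put

$$
\xi_k=\Pi g(k),\qquad x_k=g(k)-\Psi(\xi_k).
$$

Then $\xi_k\to0$, $x_k\to0$ and $\Pi x_k=0$. Apply Lemma 4 on $[k,k+1]$ with $\bar h=\bar h_{\xi_k}$. Since $\delta(k)\to0$ and $\|\bar h_{\xi_k}\|_\infty\to0$, it gives

$$
g(k+1)-\Psi(\xi_k)=e^{-L}x_k+R_k,\qquad\|R_k\|\le\sigma_k\|x_k\|,\qquad\sigma_k\to0 .
$$

Applying $\Pi$, we find $\xi_{k+1}-\xi_k=\Pi R_k$. As $\Psi$ is Lipschitz,

$$
\|x_{k+1}-e^{-L}x_k\|=\|R_k+\Psi(\xi_k)-\Psi(\xi_{k+1})\|\le C\sigma_k\|x_k\|.
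$$

So Lemma 5 applies to a tail of $(x_k)$, with $\eta_k\to0$.

Because $\Pi x_k=0$, we have $\|e^{-L}Px_k\|\ge e^{|\lambda_{-1}|}y_k$. Case (b) would therefore give $y_{k+1}\ge y_k>0$ for all large $k$, contradicting $x_k\to0$.

Hence case (a) holds, and $x_k$ decays geometrically. So do $\xi_k=-\sum_{j\ge k}\Pi R_j$ and $g(k)=x_k+\Psi(\xi_k)$. This rules out (S), and Theorem 1 gives (F). ∎
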